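\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}

\title{A 2-approximation for any number of edge-disjoint tours in a metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric $m$-peripatetic salesman problem, we are given $n$ points of a metric space and must find $m$ pairwise edge-disjoint Hamilton cycles on them of least total length. The best known approximation ratio for two cycles is $2$. We attain this ratio for every $m$, even when $m$ is part of the input, by a deterministic algorithm running in time $O(n^2\log n+m^2n^2)$. The same holds for edge-disjoint Hamilton paths with prescribed ends. We also show that any collection of edge-disjoint spanning closed trails can be replaced by the same number of edge-disjoint Hamilton cycles with no increase in total length.
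\end{abstract}

\section{Introduction}

In 1975, Krarup~\cite{Kr} proposed the problem of finding $m$ pairwise edge-disjoint Hamilton cycles of least total weight in a weighted complete graph. It is known as the \emph{$m$-peripatetic salesman problem}, and the case $m=1$ is the travelling salesman problem. Lower bounds and exact algorithms for general $m$ were developed by De Kort~\cite{Ko} and by Duchenne, Laporte and Semet~\cite{DuLaSe}, among others.

For weights satisfying the triangle inequality, work on approximation has centred on $m=2$. Baburin, Gimadi and Korkishko~\cite{BaGiKo} and Della Croce, Paschos and Wolfler Calvo~\cite{DePaWo} obtained a ratio of essentially $9/4$. Ageev and Pyatkin~\cite{AgPy} lowered this to $2$, starting from a pair of edge-disjoint spanning trees. More recently, de Berg, L\'opez Mart\'{\i}nez and Spieksma~\cite{BeLoSp} compared two disjoint tours, or two disjoint paths, with a single optimal one. The algorithms of ratio $9/4$ use one good tour together with short chords of it. For $m$ tours this requires chords spanning about $m$ steps, so the resulting guarantee grows linearly with $m$. We know of no published algorithm whose ratio is bounded independently of $m$.

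Our main result is that the ratio $2$ can be achieved for any number of tours. For a single tour one simply doubles a minimum spanning tree and takes shortcuts. It is just as easy to double $m$ edge-disjoint spanning trees. The difficulty lies in the shortcuts, since each of them uses a new edge which may already belong to another tour. There need not be any edges to spare: on $2m+1$ points, a solution must use every edge of the complete graph, and the same situation nearly occurs inside any remote cluster of about $2m$ points.

Let $V$ be a set of $n\ge3$ vertices, and let $d$ be a \emph{metric} on $V$, that is, a nonnegative symmetric function satisfying the triangle inequality. (Distinct vertices may be at distance $0$.) The \emph{weight} $d(G)$ of a graph $G$ on $V$ is the sum of $d(u,v)$ over its edges $uv$. Running times count arithmetic operations and comparisons at unit cost.

\begin{thm}\label{t:main}
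There is a deterministic algorithm which, given a metric on $n$ vertices and a positive integer $m$, performs either of the following tasks in time $O(n^2\log n+m^2n^2)$.
\begin{description}
\item{(i)} For $n\ge 2m+1$, it finds $m$ pairwise edge-disjoint Hamilton cycles whose total weight is at most twice the least possible.
\item{(ii)} For $n\ge 2m+2$ and given distinct vertices $s$ and $t$, it finds $m$ pairwise edge-disjoint Hamilton paths from $s$ to $t$ whose total weight is at most twice the least possible.
\end{description}
\end{thm}

Counting edges shows that the conditions on $n$ are necessary for a solution to exist, except for a single path on three vertices. For $m=2$, part (i) gives a new proof of the ratio in~\cite{AgPy}, and its new content is the whole range $m\ge3$.

The argument also gives a version of the usual shortcutting principle for several tours at once. Consider a closed walk $x_0,x_1,\ldots,x_\ell=x_0$ in the complete graph on $V$ which visits every vertex. The \emph{entry edge} of a vertex $v\ne x_0$ is the edge along which the walk first reaches $v$, and the entry edge of $x_0$ is the last edge of the walk.

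\begin{thm}\label{t:shortcut}
Let $W_1,\ldots,W_m$ be closed walks, each visiting every vertex, whose $mn$ entry edges are all different. Then there are $m$ pairwise edge-disjoint Hamilton cycles whose total weight is at most the total length of the walks. In particular, this holds for any $m$ pairwise edge-disjoint spanning closed trails.
\end{thm}

To keep the tours disjoint, we need a purely combinatorial statement about moving edges from one vertex to another. A \emph{packing} is a sequence $(G_1,\ldots,G_m)$ of pairwise edge-disjoint connected simple graphs, each with vertex set $V$. We say that the edges of $G_i$ have \emph{colour} $i$, and write $\deg_i(v)$ for the degree of $v$ in $G_i$. The \emph{union} of the packing is the uncoloured graph $G_1\cup\cdots\cup G_m$.

\begin{lem}\label{l:exchange}
Suppose that $\deg_i(u)>\deg_i(v)$ in a packing. In time $O(mn)$ one can find another packing in which $\deg_i(u)$ is smaller by $1$, $\deg_i(v)$ is larger by $1$, and one of the following holds.
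\begin{description}
\item{(a)} The new union is obtained from the old one by replacing a single edge $uw$ by $vw$. No other degree changes in any colour.
\item{(b)} The union is unchanged. For one colour $j$, which had $\deg_j(v)>\deg_j(u)$, the degree $\deg_j(u)$ is larger by $1$ and $\deg_j(v)$ is smaller by $1$. No other degree changes in any colour.
\end{description}
\end{lem}

For one colour, this is the `adoption' operation of Fekete, Khuller, Klemmstein, Raghavachari and Young~\cite{Fe}. The idea of correcting the degrees of a tree along a flow, and charging the extra weight to that flow, is also theirs. Exchanging edges between two vertices along an alternating chain is familiar from the theory of graph decompositions; see the amalgamation method of Hilton~\cite{Hi} and the switching method of Bryant, Horsley and Maenhaut~\cite{BrHoMa}. What allows us to combine the two ideas is the dichotomy in Lemma~\ref{l:exchange}. However many colours the chain passes through, either only one edge of the union moves, or nothing is spent and the unused allowance can be handed to the one other colour whose degrees were disturbed.

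In Section~\ref{s:plans} we set up these allowances and construct a packing to start from. Lemma~\ref{l:exchange} is proved in Section~\ref{s:exchange}. In Section~\ref{s:build} we apply it repeatedly to prove both theorems, and we discuss the sharpness of the bounds.

\section{Spanning trees and transfer plans}\label{s:plans}

Cycles and paths will be treated together. Let the set $R$ of \emph{terminals} be empty when we seek cycles, and $\{s,t\}$ when we seek paths. Put $b(v)=1$ for $v\in R$ and $b(v)=2$ otherwise. A connected graph on $V$ in which every vertex $v$ has degree $b(v)$ is called a \emph{tour}. Thus a tour is a Hamilton cycle in the first case, and a Hamilton path from $s$ to $t$ in the second.

A graph on $V$ is \emph{admissible} if it is connected and every terminal has degree $1$. A \emph{loose leaf} is a vertex of degree $1$ which is not a terminal. An \emph{arc} $(u,v)$ is an ordered pair of distinct vertices, with \emph{tail} $u$ and \emph{head} $v$. A \emph{plan} for an admissible graph $G$ is a multiset $P$ of arcs such that
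\begin{equation}\label{e:plan}
\mathrm{out}_P(v)-\mathrm{in}_P(v)=\deg_G(v)-b(v)\qquad\text{for all } v\in V,
\end{equation}
where $\mathrm{out}_P(v)$ and $\mathrm{in}_P(v)$ count the arcs with tail $v$ and with head $v$ respectively. The weight $d(P)$ is the sum of $d(u,v)$ over the arcs of $P$, with multiplicity. Plans are used only for accounting. Their arcs need not be edges of $G$, and plans for different colours need not be disjoint.

A plan is \emph{reduced} if no vertex is both the head of an arc and the tail of an arc.

\begin{lem}\label{l:reduce}
Let $G$ be admissible. Every plan for $G$ can be turned into a reduced plan for $G$ of no greater weight. If $(u,v)$ is an arc of a reduced plan, then neither $u$ nor $v$ is a terminal, $\deg_G(u)\ge3$ and $\deg_G(v)=1$.
\end{lem}
\begin{proof}
As long as the plan contains arcs $(x,y)$ and $(y,z)$, replace them by $(x,z)$, or just delete them if $x=z$. This preserves~(\ref{e:plan}) and decreases the number of arcs. By the triangle inequality it does not increase the weight.

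If $(u,v)$ belongs to a reduced plan, then~(\ref{e:plan}) gives $\deg_G(u)>b(u)$ and $\deg_G(v)<b(v)$. Since $G$ is admissible, neither vertex is a terminal, so $b(u)=b(v)=2$. Finally, $\deg_G(v)\ge1$ because $G$ is connected.
\end{proof}

The starting packing comes from a standard lower bound, which for cycles consists of $m$ edge-disjoint $1$-trees (see~\cite{HeKa,Ko}). We use the following result of Roskind and Tarjan~\cite{RoTa}: if a weighted graph with $N$ vertices and $E$ edges has $m$ pairwise edge-disjoint spanning trees, then $m$ such trees of least total weight can be found in time $O(E\log E+m^2N^2)$. Recall also that, by Walecki's classical construction, $K_{2m}$ decomposes into $m$ Hamilton paths. Hence $K_N$ has $m$ edge-disjoint spanning trees for every $N\ge2m$, as each further vertex can be attached to the $m$ paths at $m$ different vertices.

\begin{lem}\label{l:start}
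Under the hypotheses of either part of Theorem~\ref{t:main}, one can find in time $O(n^2\log n+m^2n^2)$ a packing $(G_1,\ldots,G_m)$ of admissible graphs, and a plan $P_i$ for each $G_i$, with the following properties.
\begin{enumerate}
\item Any $m$ pairwise edge-disjoint tours have total weight at least $L=\sum_i d(G_i)$.
\item Each $P_i$ has at most $n$ arcs, and $d(P_i)\le d(G_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
For cycles, fix a vertex $z$ and put $U=V\setminus\{z\}$. For paths, put $U=V\setminus\{s,t\}$. In both cases $|U|\ge2m$. Find pairwise edge-disjoint spanning trees $T_1,\ldots,T_m$ of the complete graph on $U$ with least total weight.

For cycles, take the $2m$ lightest edges from $z$ to $U$ and distribute them among the trees, two to each. For paths, take the $m$ lightest edges from $s$ to $U$ and the $m$ lightest edges from $t$ to $U$, and distribute them so that each tree receives one of each kind. Let $G_i$ consist of $T_i$ and the two edges it receives. These graphs are admissible and form a packing.

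Every tour induces a spanning tree on $U$. Moreover, $m$ edge-disjoint tours contain $2m$ different edges from $z$ to $U$ in the case of cycles, and $m$ different edges from each of $s$ and $t$ to $U$ in the case of paths. This proves the first property.

Let $C_i$ be the unique cycle of $G_i$ in the case of cycles, and its unique path from $s$ to $t$ in the case of paths. The other edges of $G_i$ form trees, each attached to $C_i$ at one vertex. Direct these edges away from $C_i$, and let $P_i$ be the resulting set of arcs. A vertex $v$ of $C_i$ is the head of no arc and the tail of $\deg_i(v)-b(v)$ arcs. Any other vertex $v$ has $b(v)=2$, and is the head of one arc and the tail of $\deg_i(v)-1$ arcs. So $P_i$ is a plan for $G_i$. It has at most $n$ arcs, and $d(P_i)=d(G_i)-d(C_i)$.
\end{proof}

\section{Moving edges between two vertices}\label{s:exchange}

Throughout this section $u$ and $v$ are fixed distinct vertices, and the metric plays no role. For $w\notin\{u,v\}$, to \emph{flip} the edge $uw$ is to replace it by $vw$, and to flip $vw$ is to replace it by $uw$. A flipped edge keeps its colour. The edge $uv$, if present, is never flipped. We first observe that connectivity imposes only one constraint on a set of simultaneous flips.

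\begin{lem}\label{l:connected}
Let $G$ be a connected graph on $V$, and let $Q$ be a path from $u$ to $v$ in $G$. Flip a set of edges of $G$ simultaneously. If $Q$ is the single edge $uv$, or if the set contains both or neither of the two end edges of $Q$, then the resulting multigraph is connected.
\end{lem}
\begin{proof}
Let $x\notin\{u,v\}$, and take a shortest path in $G$ from $x$ to the set $\{u,v\}$. Only its last edge can be flipped, so $x$ remains connected to $u$ or to $v$. Likewise, only the end edges of $Q$ can be flipped. If neither is, then $Q$ survives. If both are, then $Q$ becomes a path from $v$ to $u$ through the same internal vertices. Either way $u$ remains connected to $v$.
\end{proof}

\noindent
{\bf Proof of Lemma~\ref{l:exchange}.}
For each colour $k$, let $A_k$ be the set of edges of colour $k$ at $u$, and $B_k$ the set of those at $v$, in both cases excluding $uv$. Then
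\begin{equation}\label{e:difference}
|A_k|-|B_k|=\deg_k(u)-\deg_k(v).
\end{equation}
Put $A=\bigcup_k A_k$ and $B=\bigcup_k B_k$. We define two matchings between these disjoint sets.

The first matching will keep the edges distinct. Whenever $uw\in A$ and $vw\in B$, we call these two edges \emph{twins}, whatever their colours.

The second matching will control degrees and connectivity. For each colour $k$, choose a path $Q_k$ from $u$ to $v$ in $G_k$. Choose a matching between $A_k$ and $B_k$ of size $\min\{|A_k|,|B_k|\}$, subject only to the condition that the two end edges of $Q_k$ are matched with each other if $Q_k$ has more than one edge. Edges matched in this way are called \emph{partners}. By~(\ref{e:difference}), some edge $e_0\in A_i$ has no partner. Also, if an edge of $B_j$ has no partner, then $\deg_j(v)>\deg_j(u)$, and in particular $j\ne i$.

Consider the auxiliary multigraph with vertex set $A\cup B$ formed by the two matchings. It has maximum degree at most $2$, and $e_0$ has degree at most $1$. So the component containing $e_0$ is a path
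\[
e_0,\ f_1,\ e_1,\ f_2,\ e_2,\ \ldots,
\]
possibly consisting of $e_0$ alone, in which $f_r\in B$ is the twin of $e_{r-1}$ and $e_r\in A$ is the partner of $f_r$. Flip all the edges in this sequence simultaneously.

Since we have flipped a whole component, two twins are either both flipped or both left alone, and the same is true of two partners. Flipping two twins merely interchanges their colours. Flipping an edge which has no twin produces an edge that was not in the union. Thus all the coloured edges are still distinct. Each colour class is still connected, by Lemma~\ref{l:connected} applied with the path $Q_k$. So the result is a packing.

A flip never changes a degree at a vertex outside $\{u,v\}$, and flipping two partners changes no degree at all. Flipping $e_0$ decreases $\deg_i(u)$ by $1$ and increases $\deg_i(v)$ by $1$. It remains to examine the other end of the sequence.
\smallskip

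\noindent
{\em Case 1: the sequence ends with $e_r$, for some $r\ge0$.}
Then $e_r=uw$ has no twin, while the earlier terms split into pairs of twins. Hence the only change in the union is that $uw$ is replaced by $vw$. The terms after $e_0$ split into pairs of partners, so no further degree changes. This is outcome~(a).
\smallskip

\noindent
{\em Case 2: the sequence ends with $f_r$, for some $r\ge1$.}
The whole sequence splits into pairs of twins, so the union is unchanged. The edge $f_r$ has no partner, so its colour $j$ had $\deg_j(v)>\deg_j(u)$. Flipping $f_r$ increases $\deg_j(u)$ by $1$ and decreases $\deg_j(v)$ by $1$. The terms strictly between $e_0$ and $f_r$ split into pairs of partners. This is outcome~(b).
\smallskip

For the running time, we store with each $G_k$ a connected spanning subgraph of it with at most $n$ edges, and find $Q_k$ inside that subgraph. By Lemma~\ref{l:connected}, the subgraph remains connected after the flips, so it can be kept for later use. (In our applications $G_k$ itself has at most $n$ edges, and no extra storage is needed.) The paths are then found in time $O(mn)$. The remaining work takes time $O(n)$, since $|A|+|B|<2n$.
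\qed

\section{Building the Hamilton cycles and paths}\label{s:build}

We now show that the weight of the plans is enough to pay for turning all the graphs of a packing into tours.

\begin{lem}\label{l:build}
Let $(G_1,\ldots,G_m)$ be a packing of admissible graphs, and let $P_k$ be a plan for $G_k$ for each $k$. Then at most $mn$ applications of Lemma~\ref{l:exchange} produce $m$ pairwise edge-disjoint tours of total weight at most
\[
\Psi=\sum_{k=1}^m\bigl(d(G_k)+d(P_k)\bigr).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{l:reduce}, we may assume that all the plans are reduced. As long as some plan is nonempty, we perform a \emph{round} consisting of the following two steps.
\medskip

\noindent
{\em Step 1. Changing the packing}
\smallskip

Choose a colour $i$ and an arc $(u,v)\in P_i$. By Lemma~\ref{l:reduce}, neither $u$ nor $v$ is a terminal, $\deg_i(u)\ge3$ and $\deg_i(v)=1$. Apply Lemma~\ref{l:exchange} to $i$, $u$ and $v$. Degrees change only at $u$ and $v$, so all graphs in the new packing are admissible.
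\medskip

\noindent
{\em Step 2. Changing the plans}
\smallskip

Delete one copy of $(u,v)$ from $P_i$. If outcome~(b) occurred, with colour $j$, add one copy of $(u,v)$ to $P_j$. These changes match the changes in the degrees, so~(\ref{e:plan}) again holds for every colour. In outcome~(b), finish by reducing $P_j$.
\medskip

\noindent
{\em Claim 1.\ } A round does not increase $\Psi$.
\smallskip

In outcome~(a), the weight of the union increases by $d(v,w)-d(u,w)\le d(u,v)$, while the total weight of the plans decreases by $d(u,v)$. In outcome~(b), the union is unchanged, and an arc has moved from one plan to another. The subsequent reduction does not increase the weight. This proves the claim.
\medskip

\noindent
{\em Claim 2.\ } A round decreases the number of loose leaves, summed over all colours.
\smallskip

In colour $i$, the vertex $v$ ceases to be a loose leaf, and $u$ still has degree at least $2$. The only other colour whose degrees can change is the colour $j$ in outcome~(b), and there only $v$ can become a loose leaf. If it does, then $\deg_j(v)=2$ before the round. As $\deg_j(v)>\deg_j(u)\ge1$ at that time, $u$ was a loose leaf of colour $j$, and it no longer is. So the number of loose leaves of colour $j$ does not increase, and the claim follows.
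\medskip

By Claim~2, the process stops after at most $mn$ rounds. At that point all the plans are empty, so by~(\ref{e:plan}) every graph in the packing is a tour. The total weight of these tours is the final value of $\Psi$, which by Claim~1 is at most its initial value.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{t:main}.}
Take $R=\emptyset$ for part (i) and $R=\{s,t\}$ for part (ii). Apply Lemma~\ref{l:build} to the packing and plans given by Lemma~\ref{l:start}. We obtain $m$ pairwise edge-disjoint tours of total weight at most
\begin{equation}\label{e:final}
\sum_{k=1}^m\bigl(d(G_k)+d(P_k)\bigr)\le 2L\le 2\,\OPT,
\end{equation}
where $\OPT$ is the least total weight of $m$ such tours.

Every graph in the packing has at most $n$ edges throughout, and every plan has $O(n)$ arcs. Reducing the initial plans takes time $O(mn^2)$. In each round, Step~1 takes time $O(mn)$. Step~2 takes time $O(n)$, since a reduced plan with one arc added becomes reduced again after at most two replacements. There are at most $mn$ rounds, so the total time is $O(n^2\log n+m^2n^2)$.
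\qed
\medskip

\noindent
{\bf Proof of Theorem~\ref{t:shortcut}.}
Take $R=\emptyset$, and let $G_k$ be the graph formed by the $n$ entry edges of $W_k$. It is connected, since every vertex other than the starting one is joined to a vertex visited earlier. By hypothesis, $(G_1,\ldots,G_m)$ is therefore a packing.

Regard the steps of $W_k$ as arcs. Remove the $n$ steps that define the entry edges, reverse all the remaining steps, and call the resulting multiset $P_k$. Of the removed steps, one enters a given vertex $v$ and $\deg_k(v)-1$ leave it. The whole walk enters and leaves $v$ equally often, so
\[
\mathrm{out}_{P_k}(v)-\mathrm{in}_{P_k}(v)=\deg_k(v)-2 .
\]
Thus $P_k$ is a plan for $G_k$. Since $d(G_k)+d(P_k)$ is the length of $W_k$, the theorem follows from Lemma~\ref{l:build}.
\qed
\medskip

We close with two remarks on the constant $2$. First, the inequality $\OPT\le2L$ given by~(\ref{e:final}) is sharp for cycles, for every $m$. Take a set $Z$ of $2m+1$ vertices, including $z$, together with $N\ge1$ further vertices. Let $h$ be $0$ on $Z$ and $1$ elsewhere, and put $d(x,y)=h(x)+h(y)$ for $x\ne y$. Every Hamilton cycle has weight $2N$, so $\OPT=2mN$. On the other hand, we can decompose the complete graph on $Z\setminus\{z\}$ into $m$ Hamilton paths and attach each further vertex to every path by an edge of weight $1$. This gives $L\le mN$. So a smaller ratio cannot be proved by comparison with $L$ alone.

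Second, for every fixed $m$ the problem is at least as hard to approximate as the metric travelling salesman problem. Given an instance of the latter with at least three cities, replace each city by $2m$ copies at mutual distance $0$, and decompose the complete graph on these copies into $m$ Hamilton paths. Each copy is an end of exactly one path. Joining the $k$th paths of the cities in the order of an optimal tour, for $k=1,\ldots,m$, therefore gives edge-disjoint Hamilton cycles, each of the same weight as that tour. Conversely, any Hamilton cycle on the copies can be shortcut to a tour of the cities. Hence the lightest cycle in a $\rho$-approximate solution yields a $\rho$-approximate tour. We do not know whether the ratio $3/2$ of Christofides~\cite{Ch} and Serdyukov~\cite{Se} can be attained for any $m\ge2$.

\end{document}
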